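\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Symmetry and homogenization of shear--free\\ quintessence cosmologies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study shear--free universes with a heat--conducting fluid, a variable
cosmological term and a comoving scalar field that obeys the Klein--Gordon
equation exactly. The field equations are shown to force local spherical,
plane or hyperbolic symmetry. The general spherical solution on a ball or a
three--sphere is constructed globally in time, with a necessary and sufficient
condition for its homogenization. Inhomogeneous regions of any size and
amplitude embedded in a Friedmann universe decay at the exact rate
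$(R^3\dot\phi)^{-1/2}$. For a potential with an exponential tail of slope
$\lambda$ they approach the quintessence power law if $\lambda^2<14/5$, and
this bound is sharp.
\end{abstract}

\section{Introduction}

A quintessence field can account for the accelerated expansion of a
Friedmann--Lema\^{\i}tre--Robertson--Walker (FLRW) universe. Whether a strongly
inhomogeneous universe reaches the same final state is harder to decide.
Chimento, Jakubi and Pav\'on \cite{cjp1,cjp2} addressed this question for a
shear--free fluid with heat flow and a comoving scalar field. They found a
family of conformally flat, spherically symmetric metrics that become FLRW at
late times, and argued that potentials with an exponential tail lead to a
power--law attractor even from large inhomogeneities. Their radial profile is
fixed by an ansatz, and the Klein--Gordon equation is solved only in the
homogeneous limit. Clarkson {\em et al.} \cite{clarkson} later showed that the
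global structure of these metrics restricts their use.

Many other shear--free solutions with heat flow are known
\cite{bergmann,maiti,modak,deng,msomi,ivanov}. They are obtained from the
condition of pressure isotropy, without a Klein--Gordon equation. Without
symmetry assumptions, shear--free irrotational flows have been classified for
perfect fluids \cite{barnes} and studied for geodesic motion \cite{coley}. The
power--law attractor itself is well understood among homogeneous models
\cite{clw,nunes,alu}. For a scalar field alone, and suitable slopes, it is
stable under small perturbations of any shape
\cite{heinzle,ringstrom,bernhardt}.

Here we keep the sources of \cite{cjp1}, impose the Klein--Gordon equation
exactly, and make no ansatz or smallness assumption. Section 2 reduces the field
equations to a system that does not contain the potential. Section 3 shows that
local symmetry follows from this system, and that its only conformally flat
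solutions are FLRW. Sections 4 and 5 prove global existence and homogenization
for arbitrary initial profiles. Section 6 treats potentials with an exponential
tail.

As in \cite{cjp1}, the adiabatic index of the fluid may depend on time and
position, and no transport law is prescribed for the heat flux. That paper
closes the system by asking the total adiabatic index to depend on time only.
We drop this condition, and the Klein--Gordon equation takes its place.

\section{Einstein--Klein--Gordon equations without shear}

We set $8\pi G=c=1$ and take all fields to be smooth. The sources are a fluid
with density $\rho_f$, isotropic pressure $p_f$ and heat flux $q_i$, a
cosmological term $\Lambda$ that depends on time only, and a scalar field
$\phi$ with potential $V$. The gradient of $\phi$ is parallel to the fluid
velocity, so the flow is irrotational. If it is also shear--free, the metric is
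\begin{equation}\label{metric}
ds^2=-n^2\,d\tau^2+\frac{R(\tau)^2}{F^2}\,k_{ij}(y)\,dy^i dy^j,
\qquad \phi=\phi(\tau).
\end{equation}
Here $k$ is an arbitrary three--metric, and $n$, $F$ are positive functions of
$(\tau,y)$. We fix $\tau$ and $R$ by requiring $n=F=1$ on one reference
worldline. A dot means $\partial/\partial\tau$ and $H=\dot R/R$. The local
Hubble rate is $\cH=(H-\dot F/F)/n$.

Let $D$ and $\cR$ be the connection and scalar curvature of a slice. We write
$A\equiv B$ when two symmetric tensors on a slice differ by a multiple of the
metric. The Einstein equations are
\begin{align}
\rho_f+\frac{\dot\phi^2}{2n^2}+V+\Lambda&=3\cH^2+\frac{\cR}{2},\label{rho}\\
p_f+\frac{\dot\phi^2}{2n^2}-V-\Lambda&=-\frac{2\dot\cH}{n}-3\cH^2-\frac{\cR}{6}
+\frac{2D^iD_i n}{3n},\label{p}\\
q_i&=2\,\partial_i\cH,\label{q}\\
{}^{(3)}\Ric&\equiv D^2n/n.\label{iso}
\end{align}
The first three give the fluid variables. The Weyl tensor is purely electric,
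and its electric part $E$ is the trace--free part of ${}^{(3)}\Ric$. The
Klein--Gordon equation is
\begin{equation}\label{kg}
\frac{F^3}{nR^3}\,\frac{\partial}{\partial\tau}
\left(\frac{R^3\dot\phi}{nF^3}\right)+V_\phi=0 .
\end{equation}
Once (\ref{rho})--(\ref{kg}) hold, the balance equations of the fluid follow
from the Bianchi identity. So we have to solve (\ref{iso}) and (\ref{kg}).

We assume that the field rolls, $\dot\phi\,V_\phi\neq0$, and define
\begin{equation}\label{defs}
e^{2s}=\frac{R^3\dot\phi}{(R^3\dot\phi)(\tau_0)},\qquad
h=F^{-3/2}n^{-1/2},\qquad \beta=\frac Fn,\qquad \nu=\ln n .
\end{equation}
On the reference worldline (\ref{kg}) reads
\begin{equation}\label{kg0}
\ddot\phi+3H\dot\phi+V_\phi=0,\qquad\text{that is,}\qquad
\dot s=-\frac{V_\phi}{2\dot\phi}.
\end{equation}
Hence $s$ can be used as time, and elsewhere (\ref{kg}) becomes $1+h_s/h=n^2$.

Under a change of three--metric $\bar g=\omega^{-2}g$ one has
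\begin{equation}\label{conf}
\Ric(\bar g)\equiv\Ric(g)+\frac{\nabla^2\omega}{\omega},\qquad
\bar\nabla^2f\equiv\nabla^2f+\frac{2\,d\omega\,df}{\omega}.
\end{equation}
Here $\nabla^2$ is the Hessian, $d$ is the spatial differential, and products of
one--forms are symmetrized. In particular, if $g$ is fixed and $\omega$ depends
on $s$, then
\begin{equation}\label{var}
\partial_s\Ric(\bar g)\equiv\bar\nabla^2(\omega_s/\omega).
\end{equation}
We multiply the metric of the slice by $n^2$, as is customary for static
spacetimes. Equations (\ref{iso}) and (\ref{kg}) then take the form
\begin{equation}\label{system}
\Ric(\beta^{-2}k)\equiv2\,d\nu^2,\qquad h_s+h=\beta^{-3/2}=n^2h .
\end{equation}
Neither $V$ nor $\Lambda$ appears in (\ref{system}). Any solution of it can be
combined with any pair $R(\tau)$, $\phi(\tau)$ that obeys (\ref{kg0}).

We need two consequences of (\ref{system}). Put $\psi=\beta_s/\beta$.
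Differentiating $n^2h=\beta^{-3/2}$ gives
\begin{equation}\label{nus}
\nu_s=-\tfrac34\psi-\tfrac12(n^2-1).
\end{equation}
Let $\hat\nabla$ be the connection of $\beta^{-2}k$. By (\ref{var}), the time
derivative of the first equation in (\ref{system}) is
$\hat\nabla^2\psi\equiv4\,d\nu\,d\nu_s=-3\,d\nu\,d\psi-4\,dn^2$. From now on
$\nabla$ denotes the connection of
\[
g=n^{-3}\beta^{-2}k .
\]
By (\ref{conf}), $\nabla^2f\equiv\hat\nabla^2f+3\,d\nu\,df$ and
$\Ric(g)\equiv\frac32\hat\nabla^2\nu+\frac{17}{4}d\nu^2$. Therefore
\begin{align}
\nabla^2\psi&\equiv-4\,dn^2,\label{A}\\
\Ric(g)&\equiv\frac{3}{2n}\left(\nabla^2n-\frac{7}{6n}\,dn^2\right).\label{B}
\end{align}

\section{Symmetry of the solutions}

An expanding, shear--free, irrotational perfect fluid is either conformally flat
or has a three--dimensional isometry group \cite{barnes}. The next theorem is a
counterpart of this result in the presence of heat flow and quintessence.

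\begin{theorem}\label{sym}
Near any event where the fluid is accelerated ($dn\ne0$), a solution of
(\ref{iso}), (\ref{kg}) with $\dot\phi V_\phi\neq0$ has spherical, plane or
hyperbolic symmetry. On any open set where $dn=0$ it is locally FLRW.
\end{theorem}

Together these two kinds of region form a dense open subset of spacetime.

\begin{proof}
If $dn=0$ on an open set, we place the reference worldline inside it. Then
locally $n=1$ and $F_s=0$, and the slices have constant curvature by
(\ref{iso}). This proves the second statement.

For the first, we identify symmetric tensors with endomorphisms by means of
$g$. For a one--form $\alpha$ and an endomorphism $T$ put
\[
(\alpha\wedge T)(X,Y)=\alpha(X)TY-\alpha(Y)TX,\qquad
dT(X,Y)=(\nabla_XT)Y-(\nabla_YT)X .
\]
We write $\simeq$ for equality up to a term $\alpha\wedge g$. Note that
$A\equiv B$ implies $dA\simeq dB$. In three dimensions the Ricci tensor
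determines the curvature, and the Ricci identity gives the first of the formulas
\begin{equation}\label{ricci}
d(\nabla^2f)\simeq-df\wedge\Ric,\qquad d(df^2)=-df\wedge\nabla^2f .
\end{equation}
The second is a direct computation. We also use the following fact.
\begin{quote}
$(*)$ If $\alpha\neq0$ and $\alpha\wedge T\simeq0$, then $T$ acts on
$\ker\alpha$ as a multiple of the identity.
\end{quote}
To see it, evaluate $\alpha\wedge T=\alpha_1\wedge g$ on two independent vectors
of $\ker\alpha$. This shows that $\alpha_1=t\alpha$ for some number $t$. Then
$\alpha\wedge(T-tg)=0$, so $T-tg$ vanishes on $\ker\alpha$.

\smallskip
{\em Step 1: $d\psi$ and $dn$ are everywhere linearly dependent.}
Suppose they are independent on an open set $O$ of spacetime. Apply $d$ to
(\ref{A}) and use (\ref{ricci}) and (\ref{B}):
\[
-d\psi\wedge\Ric\simeq4\,dn\wedge\nabla^2n\simeq\tfrac83\,n\,dn\wedge\Ric .
\]
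Thus $dz\wedge\Ric\simeq0$, where $z=\psi+\frac43n^2$. The forms $dz$ and $dn$
are independent on $O$. Since $\Ric$ is symmetric, $(*)$ gives
$\Ric\equiv(3\mu/2n)\,dz^2$ for a smooth function $\mu$. Equations (\ref{B}) and
(\ref{A}) now give
\begin{equation}\label{hess}
\nabla^2n\equiv\frac{7}{6n}\,dn^2+\mu\,dz^2,\qquad
\nabla^2z\equiv\frac{16}{9}\,dn^2+\frac83\,n\mu\,dz^2 .
\end{equation}
Apply $d$ to the first of these and insert the second. By (\ref{ricci}), and
because $df\wedge df^2=0$, the result is
\[
\alpha\wedge dz^2-\tfrac{16}{9}\,\mu\,dz\wedge dn^2\simeq0,\qquad
\alpha=d\mu+\frac{\mu}{3n}\,dn .
\]
This says that $dz\wedge T\simeq0$ for
$TX=\alpha(X)\nabla z+\frac{16}{9}\mu\,dn(X)\nabla n$. By $(*)$, $TX=tX$ on
$\ker dz$. Taking $X$ orthogonal to $\nabla z$ and $\nabla n$ gives $t=0$.
Taking $X\in\ker dz$ with $dn(X)\neq0$ then gives $\mu=0$.

So $\Ric(g)\equiv0$ throughout $O$, and we may differentiate this in $s$. By
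(\ref{nus}), $\partial_s\ln(\beta n^{3/2})=-(\psi+6n^2-6)/8$. Hence (\ref{var})
gives $\nabla^2(\psi+6n^2)\equiv0$. But (\ref{hess}) with $\mu=0$ gives
$\nabla^2(n^2)\equiv\frac{13}{3}dn^2$, and so by (\ref{A})
\[
\nabla^2(\psi+6n^2)\equiv22\,dn^2\not\equiv0 .
\]
This is a contradiction.

\smallskip
{\em Step 2: one slice is symmetric.}
Near an event at time $s_0$ where $dn\ne0$, Step 1 gives $\psi=\Psi(s,n)$. Then
(\ref{A}) reads $\Psi_n\nabla^2n\equiv-(4+\Psi_{nn})\,dn^2$. Fix $s=s_0$. At a
zero of $\Psi_n$ we must have $\Psi_{nn}=-4$. Such a zero is therefore simple,
and $\eta(n)=(4+\Psi_{nn})/\Psi_n$ is smooth. It follows that
$\nabla^2n\equiv-\eta\,dn^2$.

A function $Y(n)$ with $Y_n=\exp\int\eta\,dn$ now satisfies $\nabla^2Y\equiv0$
and $dY\neq0$. By Brinkmann's lemma \cite{brinkmann}, such a function forces the
local form $g=d\varrho^2+r(\varrho)^2d\Sigma^2$ with $Y=Y(\varrho)$, where
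$d\Sigma^2$ is a two--metric independent of $\varrho$. Let $K$ be its Gauss
curvature. The tangential and radial eigenvalues of $\Ric(g)$ differ by
$(K-r_\varrho^2+rr_{\varrho\varrho})/r^2$. By (\ref{B}) this difference depends
only on $\varrho$. So $K$ is constant, and $g$ and $n$ have the stated symmetry
at $s_0$.

\smallskip
{\em Step 3: the symmetry propagates.}
With $\psi=\Psi(s,n)$, equation (\ref{nus}) is the same ordinary differential
equation on every worldline. Hence $n$, $\psi$ and $\beta/\beta(s_0)$ depend
only on $s$ and $n(s_0,y)$. The spatial part of (\ref{metric}) is $R^2ng$, so
the whole metric has the symmetry.
\end{proof}

In each of the three cases a time--independent rescaling gives $k$ constant
curvature, with the orbits labelled by a function $x$ whose $k$--Hessian is a
multiple of $k$. For spherical symmetry take flat space and $x=r^2$, and for
plane symmetry take a Cartesian coordinate. For hyperbolic symmetry take
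$k=d\varrho^2+\cosh^2\!\varrho\,d\Sigma^2$ and $x=\sinh\varrho$. A prime will
mean $\partial/\partial x$. By (\ref{conf}), the system (\ref{system}) becomes
\begin{equation}\label{red}
\beta''=2\nu'^2\beta,\qquad h_s+h=\beta^{-3/2}=n^2h ,
\end{equation}
and $E\equiv(F''/F)\,dx^2$. In terms of $v=nF$, the first equation is the
familiar isotropy condition $v''/v=2F''/F$.

\begin{corollary}
A conformally flat solution with $\dot\phi V_\phi\neq0$ is locally FLRW.
\end{corollary}

\begin{proof}
Suppose that $dn\ne0$ somewhere. Nearby (\ref{red}) applies, and $E=0$ gives
$F''=v''=0$. Since $h=F^{-1}v^{-1/2}$, the Klein--Gordon equation is
\[
v^3=F\left(Fv-vF_s-\tfrac12Fv_s\right).
\]
At each time this is an identity between polynomials in $x$. If $F$ has degree
one, it divides $v$. If $F$ is constant, the right side has degree at most two,
so $v$ is constant. In both cases $n'=0$, a contradiction.
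\end{proof}

The inhomogeneous metrics of \cite{cjp1} are conformally flat, so they can
satisfy (\ref{kg}) only asymptotically. Exact inhomogeneous solutions must have
Weyl curvature, and we now construct them.

\section{General solution}

We solve (\ref{red}) for $0\le x\le1$ and $s\geq0$, with the reference worldline
at $x=0$. A subscript $0$ marks initial values. There are two natural settings.

\bigskip
\noindent\underline{Case I: a bubble in an FLRW universe}

\medskip
\noindent
Outside a comoving ball we set $n=F=1$. We normalize $x$ to be $0$ at the wall
and $1$ at the centre, so that $x=1-r^2/r_b^2$ for a flat exterior. Then
\[
\beta(s,0)=1,\qquad \beta'(s,0)=0 .
\]
The datum is any smooth function $n_0(x)>0$ that equals $1$ for $x\le0$. The
first equation in (\ref{red}) is linear in $\beta$ and determines $\beta_0\ge1$.
Several disjoint bubbles can be placed at arbitrary positions, as in a
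Swiss--cheese model.

\bigskip
\noindent\underline{Case II: a ball or a closed universe}

\medskip
\noindent
Space is the flat unit ball with $x=r^2$, or the round three--sphere with
$x=\sin^2(\vartheta/2)$, where $\vartheta$ is the polar angle. Now
\[
\beta(s,0)=1,\qquad \beta(s,1)=b(s) .
\]
The data are any smooth $n_0(x)>0$ with $n_0(0)=1$ and any smooth $b(s)>0$. By
the maximum principle they determine $\beta_0>0$. Every spherically symmetric
solution on these spaces has data of this kind.

\begin{theorem}\label{exist}
In both cases, and for all data, (\ref{red}) has a unique smooth positive
solution defined for all $s\ge0$.
\end{theorem}

So the spacetime is regular for as long as the reference history $R(\tau)$,
$\phi(\tau)$ exists with $V_\phi<0<\dot\phi$.

The proof rests on three sign properties. The first is that $\beta$ is convex in
$x$, by (\ref{red}). The second is (\ref{A}), which now reads
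\begin{equation}\label{psi}
(\beta^2n^3\psi')'=-4\beta^2n^3n'^2\le0 .
\end{equation}
For the third, put $G=h^{-2/3}=\beta n^{4/3}$. Then (\ref{red}) gives
\[
\frac{G''}{G}=\frac43\nu''+\frac83\frac{G'}{G}\nu'+\frac29\nu'^2,\qquad
\frac{G_s}{G}=-\frac23(n^2-1).
\]
Therefore
\[
\partial_s\frac{G''}{G}
=\Big(\frac{G_s}{G}\Big)''+2\frac{G'}{G}\Big(\frac{G_s}{G}\Big)'
=-n^2\Big(\frac{G''}{G}+\frac{22}{9}\nu'^2\Big).
\]
Since $(e^sh)_s=n^2e^sh$, we obtain
\begin{equation}\label{kappa}
\partial_s\big(e^sG^{-5/2}G''\big)=-\tfrac{22}{9}\,e^sh\,n'^2\le0 .
\end{equation}
This monotone quantity plays the part that the Kustaanheimo--Qvist integral
$F''/F^2$ plays for perfect fluids \cite{kq}.

\begin{proof}[Proof of Theorem \ref{exist}]
{\em Local existence.}
Put $\chi=\beta^{-1/8}$, so that $2\nu'=12\chi'/\chi-h'/h$. Then (\ref{red}) is
equivalent to
\begin{equation}\label{lin}
\chi''-\frac32\frac{h'}{h}\chi'+\frac1{16}\Big(\frac{h'}{h}\Big)^2\chi=0,
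\qquad h_s=\chi^{12}-h .
\end{equation}
The first equation is linear in $\chi$. Call a positive $h\in C^1[0,1]$
admissible if this equation has a solution $\chi>0$ on $[0,1]$ with the boundary
data of the case considered.

In Case II, one positive solution $\chi$ gives all the others as
$\chi\,(c_1+c_2\int h^{3/2}\chi^{-2}dx)$. The second factor is monotone. So the
Dirichlet problem has a unique solution, which is positive for all positive
boundary values.

In both cases, then, the admissible set is open and contains $h_0$. The map
$h\mapsto\chi$ is smooth from $C^m$ to $C^{m+1}$ for $m\geq1$. Thus (\ref{lin})
is an ordinary differential equation in $C^1[0,1]$, with a unique maximal
solution on some interval $[0,S)$. It satisfies
\begin{equation}\label{duh}
h(s)=e^{-s}h_0+\int_0^se^{\sigma-s}\beta(\sigma)^{-3/2}\,d\sigma .
\end{equation}
Since $\beta$ has one more derivative than $h$, this formula gives smoothness by
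induction. In Case I it also gives $h=1$ and $h'=0$ at the wall. The same
induction then applies to the extension by $1$, so the solution is smooth across
the wall.

\smallskip
{\em Continuation.}
Suppose that $S<\infty$. It suffices to show that $\beta$ and $h$ stay between
positive constants and that $h'$ stays bounded. Indeed, (\ref{lin}) then bounds
$\chi$ in $C^2$ and $h_s$ in $C^1$. So $h$ has a $C^1$ limit as $s\to S$, and a
subsequence of $\chi$ converges to a positive solution for that limit. The limit
is admissible, which contradicts maximality.

\smallskip
{\em Bounds in Case I.}
Convexity gives $\beta'\ge0$. Since $\psi'(s,0)=0$, (\ref{psi}) gives
$\psi'\le0$. But $\psi'=\partial_s(\beta'/\beta)$, so
\begin{equation}\label{mono}
\partial_s(\beta'/\beta)\le0,\qquad 0\le\beta'/\beta\le\beta_0'/\beta_0,\qquad
1\le\beta\le\beta_0 .
\end{equation}
The bounds on $h$ and $h'$ follow from (\ref{duh}), and they are uniform in $S$.

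\smallskip
{\em Bounds in Case II.}
Convexity gives $\beta\le\ell=1+(b-1)x$. By (\ref{psi}), $\psi$ takes its
minimum at an endpoint, so $\psi\ge\min(0,b_s/b)$. Hence $\beta$ stays between
positive constants on $[0,S)$, and by (\ref{duh}) so does $h$.

Let $h_-$ be the right side of (\ref{duh}) with $\beta$ replaced by $\ell$, and
put $G_+=h_-^{-2/3}$. Then $G\le G_+$, with equality at both endpoints. So
$G'\le G_+'$ at $x=0$ and $G'\ge G_+'$ at $x=1$. By (\ref{kappa}),
\[
G''\le\delta(s):=Ce^{-s}\max_xG_+^{5/2},
\]
where $C\geq0$ depends only on the initial profile. Integrating from each
endpoint gives
\begin{equation}\label{grad}
G_+'(s,1)-\delta(s)\le G'(s,x)\le G_+'(s,0)+\delta(s).
\end{equation}
This bounds $h'$.
\end{proof}

\section{Homogenization}

If $n=1$ and $F=L(x)$ is affine, (\ref{metric}) is an FLRW metric. These metrics
are the attractors of (\ref{red}).

\begin{theorem}\label{homog}
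{\rm(a)} In Case I every solution satisfies $n\to1$ and $F\to L=1$ as
$s\to\infty$, in $C^m[0,1]$ for all $m$.

{\rm(b)} In Case II, $n$ and $F$ have positive limits if and only if $b(s)$ has
a finite positive limit $b_\infty$. In that event $n\to1$ and
$F\to L=1+(b_\infty-1)x$ in every $C^m[0,1]$.

{\rm(c)} In Case I, and in Case II with constant $b$, there is a smooth function
$\zeta(x)$ such that
\begin{equation}\label{exp}
n=1-\zeta e^{-s}+O(e^{-2s}),\qquad F=L\,(1-\zeta e^{-s})+O(e^{-2s}).
\end{equation}
These expansions hold in every $C^m$ and may be differentiated twice in $s$. The
function $\zeta$ vanishes identically only if the solution is FLRW at all times.
\end{theorem}

\begin{proof}
(a) By (\ref{mono}), $\beta'/\beta$ and $\beta$ are bounded and converge at each
$x$. So the same is true of $f=\beta^{-3/2}$ and $f'$. By (\ref{duh}), $h$ and
$h'$ have the same pointwise limits as $f$ and $f'$. Therefore
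$2\nu'=f'/f-h'/h$ is bounded and tends to zero at each $x$. By dominated
convergence,
\[
0\le\beta'(s,x)\le2\int_0^1\nu'^2\beta\,dx\longrightarrow0 .
\]
Hence $\beta\to1$ in $C^1$, and by (\ref{duh}) also $h\to1$ in $C^1$.

(b) Necessity is clear, since $b$ is the value of $F/n$ at $x=1$. If
$b\to b_\infty$, then $G_+\to L$ in $C^1$ and $\delta\to0$. Now (\ref{grad}) and
$G(s,0)=1$ give $G\to L$ in $C^1$.

In both (a) and (b) we have thus shown that $h\to h_*=L^{-3/2}$ in $C^1$. The
function $h_*$ is admissible, with $\chi=L^{-1/8}$. If $h\to h_*$ in $C^m$,
continuous dependence in (\ref{lin}) gives $\beta\to L$ in $C^{m+1}$. Then
(\ref{duh}) gives $h\to h_*$ in $C^{m+1}$. By induction the convergence holds
for all $m$, and it passes to $n^2=\beta^{-3/2}/h$ and $F=\beta n$.

(c) The boundary data do not depend on time. So $w=h-h_*$ obeys the autonomous
equation
\[
w_s=-w+\cN(w),\qquad \cN(w)=\beta^{-3/2}-L^{-3/2},
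\]
where $\cN$ is smooth near $0$ in $C^m$. Let $\|\cdot\|$ be the $C^m$ norm.
Since $\nu'=O(\|w\|)$ in $C^{m-1}$, (\ref{red}) gives $\beta''=O(\|w\|^2)$ in
$C^{m-1}$. The function $\beta-L$ has zero Cauchy or Dirichlet data. Hence
$\|\cN(w)\|\le C\|w\|^2$.

We know that $w\to0$, so the equation first gives $\|w\|=O(e^{-3s/4})$. Then
$(e^sw)_s=e^s\cN(w)$ is integrable, and $e^sw$ has a limit, which we call
$2\zeta h_*$. It follows that $\cN(w)=O(e^{-2s})$ and
\[
w=2\zeta h_*e^{-s}+O(e^{-2s}),\qquad \beta=L+O(e^{-2s}).
\]
This gives (\ref{exp}). Since $\cN$ vanishes to second order, the first two
$s$--derivatives of $\cN(w)$ are also $O(e^{-2s})$. With the equation for $w$,
this justifies the differentiation.

Finally, $\|(e^sw)_s\|\le C\|w\|\,\|e^sw\|$ for large $s$, and $\|w\|$ is
integrable. If $\zeta=0$, Gronwall's inequality applied from $s=\infty$ gives
$w=0$ for large $s$. By uniqueness, $w=0$ for all $s$.
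\end{proof}

Thus, whenever $R^3\dot\phi\to\infty$, the inhomogeneity in (c) decays exactly
as $(R^3\dot\phi)^{-1/2}$. This law does not depend on the potential, on
$\Lambda(\tau)$, or on the size and amplitude of the initial profile.

\section{Approach to the quintessence era}

We now set $\Lambda=0$ and take a potential with an exponential tail. Precisely,
$V>0$ and $V_\phi<0$ everywhere, and
\begin{equation}\label{tail}
-V_\phi/V\to\lambda\in(0,\sqrt6),\qquad V_{\phi\phi}/V=O(1)
\qquad\text{as }\phi\to\infty .
\end{equation}
The exterior is any expanding flat FLRW solution with $\dot\phi(\tau_0)>0$. Its
fluid has density $\bar\rho_f>0$ and pressure $(\gamma_f-1)\bar\rho_f$, with a
constant index $\lambda^2/3<\gamma_f\le2$. It contains finitely many bubbles, at
least one of them nontrivial. Define
\begin{equation}\label{gstar}
\gamma_*=\min\left\{\frac{2+\lambda^2}{4},\,\frac{14-\lambda^2}{12}\right\}.
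\end{equation}

\begin{theorem}\label{quint}
For all bubble data the solution exists for all $\tau\ge\tau_0$, and
$\tau\cH\to2/\lambda^2$ uniformly in space. With suprema taken over a slice,
\begin{align}
\sup|n-1|,\ \ \sup|F-1|&=R^{-(6-\lambda^2)/4+o(1)},\label{r1}\\
\sup|E|/H^2&=R^{(5\lambda^2-14)/4+o(1)},\label{r2}\\
\sup|\rho_f-\bar\rho_f|&=R^{-3\gamma_*+o(1)},\label{r3}\\
\sup\big(|p_f-(\gamma_f-1)\bar\rho_f|+|q|\big)&\le R^{-3\gamma_*+o(1)} .
\label{r4}
\end{align}
\end{theorem}

\begin{proof}
{\em The exterior.}
Its behaviour is known \cite{clw,nunes}. For completeness we give a short proof
under (\ref{tail}), using a monotone function of the kind employed in
\cite{alu} for exact exponentials.

The rate $H$ is positive and decreasing, and $R^3\dot\phi$ is increasing. So
$0<\dot\phi<\sqrt6H(\tau_0)$ and the solution is global. If $\phi$ were bounded,
we would have $\ddot\phi\ge c-3H(\tau_0)\dot\phi$ with $c>0$. This would keep
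$\dot\phi$ away from zero, which is impossible. Hence $\phi\to\infty$, and
$R\to\infty$ because $d\phi/d\ln R<\sqrt6$.

Put $P=\dot\phi/H$, $\Omega=\bar\rho_f/3H^2$ and $U=V/3H^2=1-P^2/6-\Omega$.
With $\epsilon=-\dot H/H^2=P^2/2+3\gamma_f\Omega/2$ and
$\tilde\lambda=-V_\phi/V$,
\[
\frac{dP}{d\ln R}=-(3-\epsilon)P+3\tilde\lambda U,\qquad
\frac{d\ln U}{d\ln R}=2\epsilon-\tilde\lambda P .
\]
The function
\[
M=\frac{(6-\lambda P)^2}{U}
=6(6-\lambda^2)+\frac{6}{U}\left[(P-\lambda)^2+(6-\lambda^2)\Omega\right]
\]
therefore satisfies
\[
\frac{d\ln M}{d\ln R}
=-6\,\frac{(P-\lambda)^2+(3\gamma_f-\lambda^2)\Omega}{6-\lambda P}
+O(|\tilde\lambda-\lambda|).
\]
Fix $c>0$. Wherever $M\ge6(6-\lambda^2)+c$, the point $(P,\Omega)$ stays away
from $(\lambda,0)$. There the right side is below a negative constant at late
times. Hence $M\to6(6-\lambda^2)$, and so $P\to\lambda$ and $\Omega\to0$.

It follows that $\epsilon\to\lambda^2/2$ and $\tau H\to2/\lambda^2$. By
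(\ref{kg0}), $\dot s/H=3\tilde\lambda U/2P\to(6-\lambda^2)/4$. Thus
\begin{equation}\label{bg}
H^2=R^{-\lambda^2+o(1)},\qquad e^{-s}=R^{-(6-\lambda^2)/4+o(1)} .
\end{equation}
Moreover $\ddot s=-V_{\phi\phi}/2+V_\phi\ddot\phi/2\dot\phi^2=O(H^2)$.

\smallskip
{\em The bubbles.}
Theorems \ref{exist} and \ref{homog} apply to each bubble. The resulting $\zeta$
is a smooth, nonzero function of compact support in flat space. So (\ref{exp})
and (\ref{bg}) give (\ref{r1}).

In a nontrivial bubble $\zeta''$ does not vanish identically, because
$\zeta=\zeta'=0$ at the wall. Since $|E|=\sqrt{2/3}\,|FF''|\,|dx|_k^2/R^2$, the
supremum of $|E|$ lies between two positive multiples of $e^{-s}/R^2$ at late
times. This gives (\ref{r2}).

With $\Delta$ the flat Laplacian, (\ref{exp}) also gives
\[
\cH=H+(H-\dot s)\,\zeta e^{-s}+O(He^{-2s}),\qquad
\cR=-\frac{4\Delta\zeta}{R^2}\,e^{-s}+O(R^{-2}e^{-2s}).
\]
Hence $\cH/H\to1$ uniformly, and (\ref{rho}) becomes
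\[
\rho_f-\bar\rho_f=-e^{-s}\left[\Big(3-\frac{\lambda^2}{2}\Big)H^2\zeta
+\frac{2\Delta\zeta}{R^2}+o(H^2+R^{-2})\right].
\]
A nonzero function of compact support is linearly independent of its Laplacian,
as a Fourier transform shows. So at late times $\sup|\rho_f-\bar\rho_f|$ lies
between two positive multiples of
\[
(H^2+R^{-2})\,e^{-s}=R^{-3\gamma_*+o(1)},
\]
which is (\ref{r3}). In the same way $\dot\cH-\dot H=O(H^2e^{-s})$,
$D^iD_in=O(R^{-2}e^{-s})$ and $|q|=O(HR^{-1}e^{-s})$. With (\ref{p}) these
estimates give (\ref{r4}).
\end{proof}

Since $3\gamma_*>\lambda^2$ exactly when $\lambda^2<14/5$, the theorem separates
two regimes.

\bigskip
\noindent\underline{Case $\lambda^2<14/5$}

\medskip
\noindent
The quantities $\rho_f$, $p_f$, $|q|$ and $|E|$ are all $o(H^2)$, uniformly in
space. The scalar field dominates everywhere, and the total adiabatic index
tends uniformly to $\lambda^2/3$. The range contains every accelerating power
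law ($\lambda^2<2$) and the limiting slope $\lambda^2=2$ found in \cite{cjp1}.

The fluid, although negligible, has a threshold of its own, because
$\bar\rho_f\propto R^{-3\gamma_f}$. If $\gamma_f<\gamma_*$, then
$\rho_f/\bar\rho_f\to1$, $p_f/\rho_f\to\gamma_f-1$ and $|q|/\rho_f\to0$
uniformly. The fluid then recovers the exterior equation of state, and obeys the
dominant energy condition everywhere at late times. If $\gamma_f>\gamma_*$, its
density contrast is unbounded. The largest possible value of $\gamma_*$ is $1$,
the index of cold dark matter, and it is attained only at $\lambda^2=2$.

\bigskip
\noindent\underline{Case $14/5<\lambda^2<6$}

\medskip
\noindent
The functions $n$ and $F$ still tend to their FLRW values. However,
$\sup|E|/H^2$ diverges for every nontrivial bubble, however weak. So the
universe does not homogenize in Hubble--normalized terms.

\section{Concluding remarks}

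We have shown that the exact Klein--Gordon equation controls both the symmetry
and the evolution of shear--free, heat--conducting universes with comoving
quintessence. It forces a local three--dimensional isometry group on a dense
open set, and it excludes inhomogeneous conformally flat metrics. In spherical
symmetry it admits a global solution for every initial profile. A ball or a
closed universe tends to an FLRW metric precisely when the single function
$b(s)$ has a positive limit. An embedded bubble does so with no boundary
condition beyond its junction to the exterior.

For such bubbles this proves the attractor property proposed in \cite{cjp1}. It
holds for inhomogeneities of any amplitude and for all potentials of the class
(\ref{tail}) with $\lambda^2<14/5$, and it fails for steeper tails.

These results depend on the absence of shear and on the scalar field being
comoving. Inside an inhomogeneous region the pressure and heat flux are read off
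from the Einstein equations. We have established an energy condition for the
fluid only at late times and for $\gamma_f<\gamma_*$. A fluid with a prescribed
equation of state and transport law will in general develop shear, and is not
covered here.

\end{document}
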